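\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of the Second-Order Steady-State Approximation\\
for Heterogeneous Mean-Field Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field equilibrium predicts the steady state of a system of $M$ agents up to a finite-size error. For fully heterogeneous agents, Ying recently identified the leading term of this error: a Lyapunov equation gives the covariance of weighted occupancies up to $O(M^{-3/2})$, and expectations of twice continuously differentiable functions admit an explicit $1/M$ correction. The original proof combines Stein's method for the nonlinear mean-field flow with semigroup, mixing and martingale estimates. This paper gives a short, self-contained proof. We observe that the first two stationary moment equations already control the bias, so the refinement needs no Stein equation. We obtain the required fourth moment from the first-order optimality condition for an extremal Lipschitz function. All conclusions of the original covariance and refinement theorems are recovered with their rates. In addition, the refinement holds without the two assumptions on the nonlinear flow, and its remainder receives an explicit bound.
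\end{abstract}

\section*{\normalsize The Role of Generative AI (GenAI)}
An AI system (Claude) wrote this manuscript, including the proofs. It has not been checked by a human referee or a proof assistant.

\section{Introduction}

A system of $M$ interacting agents, each with $n$ states, is often studied through a deterministic mean-field ODE. Kurtz~\cite{Kur71} justified this approximation on bounded time intervals. For homogeneous models in steady state, Ying~\cite{Yin16} bounded the mean-square error by $O(1/M)$, Gast~\cite{Gas17} showed that expectations are accurate to the same order, and Gast and Van Houdt~\cite{GH17} computed the $1/M$ term. When every agent has its own parameter, the dimension of the ODE is proportional to $M$. In that setting, Allmeier and Gast~\cite{AG22} obtained a refinement on finite horizons, and Ying~\cite{Yin26a} obtained a steady-state mean-square bound.

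This paper concerns the second-order steady-state results of Ying~\cite[Theorems 1 and 2]{Yin26b}. Let $X_\varphi$ be a stationary weighted occupancy and $x_\varphi^*$ its mean-field value. Under assumptions A1--A8, recalled below, $\Cov(X_\varphi)=\Gamma_\varphi/M+O(M^{-3/2})$. The main result states that, under A1--A9, every $C^2$ function $h$ satisfies
\begin{equation}
\E h(X_\varphi)=h(x_\varphi^*)+\frac1M\Big(Dh(x_\varphi^*)[\beta_\varphi]
+\frac12\Tr\big(D^2h(x_\varphi^*)\Gamma_\varphi\big)\Big)+o(M^{-1}).
\label{eq:intro}
\end{equation}
The matrix $\Gamma_\varphi$ and the vector $\beta_\varphi$ are computed from linear equations at the equilibrium.

The only earlier proof known to us is the original one, which has three stages. The first bounds the bias by solving a Stein equation along the nonlinear flow. The second bounds a fourth moment. It proves that the Markov semigroup contracts, deduces a mixing estimate, and integrates differential inequalities for the second and fourth moments of a Doob martingale. The third compares the stationary moment equations with their linearizations. We keep the third stage, which is short. For the proof of \eqref{eq:intro}, we remove the first stage and replace the second.

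The first stage can be removed because the moment equations can be solved in order. The equation for the second moment about the equilibrium bounds that moment with no prior knowledge of the bias. The equation for the first moment then bounds the bias. In particular, \eqref{eq:intro} does not require the global stability condition A4 or the perturbation condition A5.

In place of the second stage, we choose the centered $1$-Lipschitz function $g$ with the largest stationary fourth moment. Let $\G$ be the generator and $\kappa$ the contraction rate of the coupling in A7. Then $\G g+\kappa g$ is a feasible direction at $g$, so maximality gives $\kappa\E g^4\le-\E[g^3\G g]$. Expanding the identity $\E\G(g^4)=0$ turns this into $\E g^4=O(M^2)$. The chain is never followed in time.

The fourth-moment bound itself is not new. Stronger concentration inequalities for contracting chains are due to Ollivier~\cite{Oll09}, Luczak~\cite{Luc08}, and Barbour, Brightwell and Luczak~\cite{BBL22}. Their proofs iterate the transition kernel or use martingales, and we invoke none of these results. The ingredients of our argument also have precedents. The reduction to neighboring states is path coupling~\cite{BD97}. The inequality we use at a tight Lipschitz constraint is the easy direction of the description of Ollivier curvature by M\"unch and Wojciechowski~\cite{MW19}. Extremal Lipschitz functions appear in Alon, Boppana and Spencer~\cite{ABS98}, and Caputo, M\"unch and Salez~\cite{CMS24} apply curvature to optimizers of an entropy inequality.

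One assertion of \cite{Yin26b} still needs the nonlinear flow, namely the covariance approximation when A9 is not assumed. Section~\ref{sec:first} supplies the necessary bias bound in a few lines. Section~\ref{sec:second} proves both theorems, and Section~\ref{sec:example} shows that A4--A5 cannot simply be deleted from that one assertion.

\section{Models}

The model and the assumptions are those of \cite{Yin26b}, with the norms rescaled.

\subsection{Heterogeneous $M$-Agent CTMC}

Fix parameters $\theta_1,\ldots,\theta_M$ in a bounded set $\Theta$. All expectations are conditional on them. The number $n$ is fixed, and the states of an agent are encoded by $e_0=0$ and the standard basis vectors $e_1,\ldots,e_{n-1}$ of $\R^{n-1}$. A vector $w\in\R^N$, where $N=(n-1)M$, has blocks $w_1,\ldots,w_M\in\R^{n-1}$. For a bounded weight $\varphi:\Theta\to\R$, put
\[
x_\varphi(w)=\frac1M\sum_{m=1}^M\varphi(\theta_m)w_m,
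\qquad
\mathcal K_\varphi=\{y\in\R^{n-1}:\|y\|_1\le\|\varphi\|_\infty\}.
\]

The system is an irreducible continuous-time Markov chain (CTMC) on a set $\mathcal W\subseteq\{e_0,\ldots,e_{n-1}\}^M$, with generator
\[
(\G g)(w)=\sum_r q_r(w)\big(g(w+\Delta_r)-g(w)\big).
\]
Sums over $r$ range over the transitions feasible at $w$. On $\mathcal W$, the drift and the covariance rate are
\[
F(w)=\sum_r q_r(w)\Delta_r,\qquad Q(w)=\sum_r q_r(w)\Delta_r\Delta_r^\top .
\]
The blocks of the drift have the form
\begin{equation}
F_m(w)=f\big(w_m,\Psi(x_\chi(w));\theta_m\big)
\label{eq:drift}
\end{equation}
for fixed maps $f,\Psi$ and a fixed bounded nonzero weight $\chi$. Let $W$ have the stationary distribution, and write $X_\varphi=x_\varphi(W)$. The only property of this distribution that we use is
\begin{equation}
\E(\G g)(W)=0\qquad\text{for every function $g$ on $\mathcal W$.}
\label{eq:stat}
\end{equation}

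\subsection{Heterogeneous Mean-Field Model}

Let $\mathcal D_{n-1}$ be the convex hull of $e_0,\ldots,e_{n-1}$. Formula \eqref{eq:drift} extends $F$ to a compact convex set $\mathcal D$ with $\mathcal W\subseteq\mathcal D\subseteq\mathcal D_{n-1}^M$. This set is assumed to be forward invariant for the ODE $\dot w=F(w)$, whose flow is denoted by $\Phi_t$. Fix an equilibrium $w^*\in\mathcal D$ and write
\[
U=W-w^*,\qquad x_\varphi^*=x_\varphi(w^*).
\]
Both $X_\varphi$ and $x_\varphi^*$ lie in $\mathcal K_\varphi$.

We write $\|\cdot\|$ for the Euclidean norm and use the mutually dual norms
\[
\|u\|_{\rm sum}=\sum_{m=1}^M\|u_m\|,\qquad \|u\|_{\max}=\max_m\|u_m\|.
\]
The norms $\|\cdot\|_{1,M}$ and $\|\cdot\|_M$ of \cite{Yin26b} equal $\|\cdot\|_{\rm sum}/M$ and $\|\cdot\|/\sqrt M$. No constant below depends on $M$, on the parameters or on $\mathcal D$. Asymptotic bounds refer to $M\to\infty$ and are uniform in the parameters and in $\mathcal D$.

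\section{First-Order Approximation}
\label{sec:first}

\begin{assumption}[First-order conditions]\leavevmode
\begin{itemize}
\item \textbf{A1 -- Total rate.} For all $w\in\mathcal W$, $\sum_rq_r(w)\le cM$.

\item \textbf{A2 -- Jump size.} No transition moves more than $c_e$ agents. Hence $\|\Delta_r\|_{\rm sum}\le\ell:=\sqrt2\,c_e$.

\item \textbf{A3 -- Smoothness.} Both $\Psi$ and $f(\cdot,\cdot;\theta)$ are $C^2$. Their derivatives of orders one and two are bounded on $\mathcal K_\chi$ and on $\mathcal D_{n-1}\times\Psi(\mathcal K_\chi)$, respectively, by a constant independent of $\theta$.

\item \textbf{A4 -- Stability of the flow.} For some $C,\gamma>0$, we have $\|\Phi_t(w)-w^*\|\le Ce^{-\gamma t}\|w-w^*\|$ for all $w\in\mathcal D$ and $t\ge0$.

\item \textbf{A5 -- Perturbations of the flow.} If $r$ is feasible at $w\in\mathcal W$ and $v=w+s\Delta_r$ with $0\le s\le1$, then
\[
\int_0^\infty\|D\Phi_t(v)[\Delta_r]\|_{\rm sum}^2\,dt\le C_1,
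\qquad
\int_0^\infty\|D^2\Phi_t(v)[\Delta_r,\Delta_r]\|_{\rm sum}\,dt\le\frac{C_2}M .
\]
\end{itemize}
\end{assumption}

The next proposition is not needed for the refinement in Theorem~\ref{thm:refine}. Its proof is the generator comparison of \cite{Yin16,Gas17,Yin26b}, applied directly to $\Phi_t$ so that no improper integral has to be differentiated.

\begin{proposition}[Bias bound]
\label{prop:bias}
Under A1--A5, $\|\E U\|_{\rm sum}\le cC_2/2$.
\end{proposition}

\begin{proof}
By A3, $\Phi_t$ is $C^2$. Differentiating $\Phi_{t+s}=\Phi_t\circ\Phi_s$ at $s=0$ gives $\partial_t\Phi_t(w)=D\Phi_t(w)[F(w)]$. For $w\in\mathcal W$, Taylor's formula therefore yields
\[
(\G\Phi_t)(w)=\partial_t\Phi_t(w)
+\sum_rq_r(w)\int_0^1(1-s)\,D^2\Phi_t(w+s\Delta_r)[\Delta_r,\Delta_r]\,ds .
\]
At $w=W$, the left side has mean zero by \eqref{eq:stat}. Take expectations and integrate over $0\le t\le T$. By A1 and A5, $\|\E\Phi_T(W)-\E W\|_{\rm sum}\le cC_2/2$. By A4, $\E\Phi_T(W)\to w^*$ as $T\to\infty$.
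\end{proof}

\section{Second-Order Covariance Approximation and Mean Refinement}
\label{sec:second}

Fix a symmetric positive semidefinite extension of $Q$ to $\mathcal D$. Put $J=DF(w^*)$ and, for a symmetric $N\times N$ matrix $A$,
\[
H(A)=\sum_{i,j=1}^N A_{ij}\,\partial_i\partial_jF(w^*)\in\R^N .
\]
Define the random remainders $R_F$ and $T_F$ by
\begin{equation}
F(W)=JU+R_F=JU+\tfrac12H(UU^\top)+T_F ,
\label{eq:remainders}
\end{equation}
and set
\[
\Sigma=\E[UU^\top],\qquad
E_R=\E[R_FU^\top+UR_F^\top],\qquad
E_Q=\E Q(W)-Q(w^*).
\]

\begin{assumption}[Second-order conditions]\leavevmode
\begin{itemize}
\item \textbf{A6 -- Linear stability.} For some $C_s,\gamma_s>0$, we have $\|e^{Jt}u\|_{\rm sum}\le C_se^{-\gamma_st}\|u\|_{\rm sum}$ for all $u\in\R^N$ and $t\ge0$.

\item \textbf{A7 -- Contracting coupling.} Two distinct states are \emph{neighbors} if a feasible transition leads from one of them to the other. The set $\mathcal W$ carries a metric $d$ such that any $v,w$ are joined by a path of neighbors of total length $d(v,w)$. There are constants $D_e,\kappa>0$ such that, for all neighbors $v,w$,
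\[
1\le d(v,w)\le D_e,\qquad (\G^cd)(v,w)\le-\kappa\,d(v,w).
\]
Here $\G^c$ is the generator of some coupling of two copies of the chain started at $(v,w)$.

\item \textbf{A8 -- Errors in the second-moment equation.} Uniformly over $\|b\|_{\max}\le1$, both $|b^\top E_Rb|/M$ and $|b^\top E_Qb|/M$ are $O(M^{-1/2})$.

\item \textbf{A9 -- Errors in the first-moment equation.} There are constants $K_H,C_H$ such that, whenever $\|b\|_{\max}\le1$ and $A$ is symmetric,
\[
|b^\top H(A)|\le\frac{C_H}M\sum_{k=1}^{K_H}|y_k^\top Az_k|
\]
for some vectors with $\|y_k\|_{\max},\|z_k\|_{\max}\le C_H$. In addition, $\tau_M:=\|\E T_F\|_{\rm sum}=o(1)$. The \emph{sharper version} of A9 requires $\tau_M=O(M^{-1/2})$.
\end{itemize}
\end{assumption}

Under A6 the matrix $J$ is Hurwitz, so the equations
\begin{equation}
J\overline\Sigma+\overline\Sigma J^\top=-Q(w^*),
\qquad
J\mu=-\tfrac12H(\overline\Sigma)
\label{eq:limit}
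\end{equation}
determine a symmetric matrix $\overline\Sigma$ and a vector $\mu$. Let $L_\varphi$ be the matrix of the linear map $\sqrt M\,x_\varphi$, and define
\[
Y_\varphi=L_\varphi U=\sqrt M\,(X_\varphi-x_\varphi^*),\qquad
\Gamma_\varphi=L_\varphi\overline\Sigma L_\varphi^\top,\qquad
\beta_\varphi=\sqrt M\,L_\varphi\mu .
\]

\subsection{Fourth-Moment Bound}

\begin{lemma}[Centered fourth moment]
\label{lem:fourth}
Under A1, A2 and A7, $\E\big[(a^\top(W-\E W))^4\big]=O(M^2)$ uniformly over $\|a\|_{\max}\le1$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of functions $g:\mathcal W\to\R$ such that $\E g(W)=0$ and
\begin{equation}
g(v)-g(w)\le d(v,w)\qquad\text{for all }v,w\in\mathcal W .
\label{eq:lip}
\end{equation}
By the path property in A7, it is enough to check \eqref{eq:lip} for neighbors. Neighbors are at distance at least one, so A2 shows that $w\mapsto a^\top(w-\E W)/\ell$ belongs to $\mathcal L$. Since $\mathcal W$ is finite, $\mathcal L$ is compact. Choose $g\in\mathcal L$ maximizing $\E g^4$, where functions inside an expectation are evaluated at $W$. It suffices to show that $\E g^4=O(M^2)$.

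We claim that $g_\varepsilon=g+\varepsilon(\G g+\kappa g)$ belongs to $\mathcal L$ for all small $\varepsilon>0$. It has mean zero by \eqref{eq:stat}. Consider one of the finitely many ordered pairs $(v,w)$ of neighbors. If \eqref{eq:lip} is strict at this pair, it remains true for small $\varepsilon$. Otherwise the nonnegative function $(v',w')\mapsto d(v',w')-g(v')+g(w')$ vanishes at $(v,w)$, so its image under $\G^c$ is nonnegative there. Both marginals of the coupling have generator $\G$, and hence
\[
\G g(v)-\G g(w)\le(\G^cd)(v,w)\le-\kappa\,d(v,w)=-\kappa\big(g(v)-g(w)\big).
\]
Thus $g_\varepsilon(v)-g_\varepsilon(w)\le g(v)-g(w)=d(v,w)$, which proves the claim.

By maximality, the derivative of $\E g_\varepsilon^4$ at $\varepsilon=0$ is nonpositive, that is, $\kappa\E g^4\le-\E[g^3\G g]$. Put $\delta_r=g(W+\Delta_r)-g(W)$, so that $|\delta_r|\le D_e$. Since $\E\G(g^4)=0$,
\begin{align*}
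4\kappa\,\E g^4\le\E\big[\G(g^4)-4g^3\G g\big]
&=\E\sum_rq_r\big(6g^2\delta_r^2+4g\delta_r^3+\delta_r^4\big)\\
&\le cMD_e^2\big(8\,\E g^2+3D_e^2\big).
\end{align*}
The last step uses A1 and, as in \cite{Yin26b}, the inequality $4g\delta^3\le2g^2\delta^2+2\delta^4$. Let $z=(\E g^4)^{1/2}\ge\E g^2$. Either $z\le D_e^2$, or the display gives $4\kappa z^2\le11cMD_e^2z$. In both cases $z=O(M)$.
\end{proof}

\subsection{Covariance Approximation and Mean Refinement}

The moment equations below, and their inversion by duality, come from \cite{Yin26b}. We express them in the matrix norm
\[
\|A\|_\square=\frac1M\max_{\|a\|_{\max},\|b\|_{\max}\le1}|a^\top Ab| .
\]
For symmetric $A$, we have $a^\top Ab=b_+^\top Ab_+-b_-^\top Ab_-$ with $b_\pm=(a\pm b)/2$. Thus A8 and A9 give, respectively,
\begin{equation}
\|E_R\|_\square+\|E_Q\|_\square=O(M^{-1/2}),
\qquad
\|H(A)\|_{\rm sum}\le K_HC_H^3\|A\|_\square .
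\label{eq:errors}
\end{equation}
Since $\|L_\varphi^\top y\|_{\max}\le\|\varphi\|_\infty\|y\|/\sqrt M$, we also have
\begin{equation}
\|L_\varphi u\|\le\frac{\|\varphi\|_\infty}{\sqrt M}\|u\|_{\rm sum},
\qquad
\|L_\varphi AL_\varphi^\top\|_{\rm op}\le\|\varphi\|_\infty^2\|A\|_\square .
\label{eq:project}
\end{equation}

\begin{lemma}[Uniform inversion]
\label{lem:invert}
Under A6, every vector $u$ and matrix $A$ satisfy
\[
\|u\|_{\rm sum}\le\frac{C_s}{\gamma_s}\|Ju\|_{\rm sum},
\qquad
\|A\|_\square\le\frac{C_s^2}{2\gamma_s}\|JA+AJ^\top\|_\square .
\]
\end{lemma}

\begin{proof}
By duality, $\|e^{J^\top t}a\|_{\max}\le C_se^{-\gamma_st}\|a\|_{\max}$. Hence $\|e^{Jt}Be^{J^\top t}\|_\square\le C_s^2e^{-2\gamma_st}\|B\|_\square$ for every matrix $B$. Now take norms in
\[
u=-\int_0^\infty e^{Jt}Ju\,dt,
\qquad
A=-\int_0^\infty e^{Jt}(JA+AJ^\top)e^{J^\top t}\,dt .\qedhere
\]
\end{proof}

The following two theorems contain Theorems 1 and 2 of \cite{Yin26b}, which assume A1--A8 and A1--A9, respectively.

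\begin{theorem}[Covariance approximation]
\label{thm:cov}
Under A6 and A8,
\begin{equation}
\|\Sigma-\overline\Sigma\|_\square=O(M^{-1/2}).
\label{eq:Sigma}
\end{equation}
If A1--A5 also hold, then for every fixed bounded weight $\varphi$,
\begin{equation}
\|\Cov(Y_\varphi)-\Gamma_\varphi\|_{\rm op}=O(M^{-1/2}).
\label{eq:cov}
\end{equation}
\end{theorem}

\begin{proof}
Applying \eqref{eq:stat} to $(w-w^*)(w-w^*)^\top$ gives $\E[F(W)U^\top+UF(W)^\top+Q(W)]=0$. By \eqref{eq:remainders}, this reads
\begin{equation}
J\Sigma+\Sigma J^\top=-\E Q(W)-E_R .
\label{eq:second}
\end{equation}
Subtracting the first equation in \eqref{eq:limit} leaves $-E_Q-E_R$ on the right. Lemma~\ref{lem:invert} and \eqref{eq:errors} now give \eqref{eq:Sigma}.

Next, $\Cov(Y_\varphi)=L_\varphi\Sigma L_\varphi^\top-(L_\varphi\E U)(L_\varphi\E U)^\top$, so \eqref{eq:project} implies
\begin{equation}
\|\Cov(Y_\varphi)-\Gamma_\varphi\|_{\rm op}
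\le\|\varphi\|_\infty^2\Big(\|\Sigma-\overline\Sigma\|_\square+\frac{\|\E U\|_{\rm sum}^2}M\Big).
\label{eq:center}
\end{equation}
Together with Proposition~\ref{prop:bias}, this proves \eqref{eq:cov}.
\end{proof}

\begin{theorem}[Performance refinement]
\label{thm:refine}
Assume A1--A3 and A6--A9. Fix a bounded weight $\varphi$, and put $\rho_M=M^{-1/2}+\tau_M$. Then
\begin{equation}
\Big\|\E X_\varphi-x_\varphi^*-\frac{\beta_\varphi}M\Big\|=O\Big(\frac{\rho_M}M\Big),
\qquad
\Big\|\Cov(X_\varphi)-\frac{\Gamma_\varphi}M\Big\|_{\rm op}=O(M^{-3/2}).
\label{eq:refine}
\end{equation}
In particular, the error in the mean is $o(M^{-1})$, and it is $O(M^{-3/2})$ under the sharper version of A9.

Let $h$ be $C^2$ on a neighborhood of $\mathcal K_\varphi$, and define
\[
\omega(s)=\max\big\{\|D^2h(x)-D^2h(y)\|_{\rm op}:x,y\in\mathcal K_\varphi,\ \|x-y\|\le s\big\}.
\]
Then
\begin{equation}
\E h(X_\varphi)=h(x_\varphi^*)+\frac1M\Big(Dh(x_\varphi^*)[\beta_\varphi]
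+\frac12\Tr\big(D^2h(x_\varphi^*)\Gamma_\varphi\big)\Big)
+O\Big(\frac{\rho_M+\omega(M^{-1/2})}M\Big),
\label{eq:h}
\end{equation}
and the last term is $o(M^{-1})$.
\end{theorem}

\begin{proof}
Applying \eqref{eq:stat} to the identity map gives $\E F(W)=0$. By \eqref{eq:remainders}, this reads
\begin{equation}
J\,\E U=-\tfrac12H(\Sigma)-\E T_F .
\label{eq:first}
\end{equation}
By A1 and A2, $\|Q(w)\|_\square\le c\ell^2$ for $w\in\mathcal W$. Lemma~\ref{lem:invert} and \eqref{eq:errors}, applied first to \eqref{eq:second} and then to \eqref{eq:first}, therefore give
\begin{equation}
\|\Sigma\|_\square=O(1),\qquad\|\E U\|_{\rm sum}=O(1).
\label{eq:apriori}
\end{equation}
Since $\Cov(X_\varphi)=\Cov(Y_\varphi)/M$, the covariance bound in \eqref{eq:refine} follows from \eqref{eq:Sigma}, \eqref{eq:center} and \eqref{eq:apriori}.

Subtracting the second equation in \eqref{eq:limit} from \eqref{eq:first} gives
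\[
J(\E U-\mu)=-\tfrac12H(\Sigma-\overline\Sigma)-\E T_F .
\]
Hence $\|\E U-\mu\|_{\rm sum}=O(\rho_M)$ by Lemma~\ref{lem:invert}, \eqref{eq:errors} and \eqref{eq:Sigma}. The error in the mean equals $L_\varphi(\E U-\mu)/\sqrt M$, so \eqref{eq:project} completes the proof of \eqref{eq:refine}.

For \eqref{eq:h}, write $Y=Y_\varphi$. Taylor's theorem on the convex set $\mathcal K_\varphi$ gives
\begin{equation}
h(X_\varphi)=h(x_\varphi^*)+Dh(x_\varphi^*)[X_\varphi-x_\varphi^*]
+\frac1{2M}\Tr\big(D^2h(x_\varphi^*)YY^\top\big)+R,
\label{eq:taylor}
\end{equation}
where $|R|\le\|Y\|^2\,\omega(\|Y\|/\sqrt M)/(2M)$. Cutting a segment into $\lceil t\rceil$ equal pieces shows that $\omega(ts)\le(1+t)\omega(s)$ for $t>0$. Consequently,
\[
|R|\le\frac{\omega(M^{-1/2})}{2M}\big(\|Y\|^2+\|Y\|^3\big).
\]
Each coordinate of $Y-\E Y$ has the form $a^\top(W-\E W)/\sqrt M$ with $\|a\|_{\max}\le\|\varphi\|_\infty$. Also, $\|\E Y\|=O(M^{-1/2})$ by \eqref{eq:project} and \eqref{eq:apriori}. Lemma~\ref{lem:fourth} thus gives $\E\|Y\|^4=O(1)$, and so $\E|R|=O(\omega(M^{-1/2})/M)$.

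Now take expectations in \eqref{eq:taylor}. For the linear term use \eqref{eq:refine}. For the quadratic term use $\E[YY^\top]=\Gamma_\varphi+O(M^{-1/2})$, which follows from \eqref{eq:project} and \eqref{eq:Sigma}. Since $Dh$ and $D^2h$ are bounded on the fixed compact set $\mathcal K_\varphi$, we obtain \eqref{eq:h}. Finally, $\omega(M^{-1/2})\to0$ because $D^2h$ is uniformly continuous on that set.
\end{proof}

\begin{remark}
Theorem~\ref{thm:refine} uses A3 only to define $J$ and $H$, and it uses A7 only to bound the remainder $R$. If $D^2h$ is Lipschitz and the sharper version of A9 holds, the error in \eqref{eq:h} is $O(M^{-3/2})$.
\end{remark}

\begin{remark}
Conditions A8 and A9 are hypotheses of the theorems, both here and in \cite{Yin26b}. That paper separately gives structural criteria for checking them, which we neither use nor reprove. Those criteria rest on bias and moment bounds under A1--A7, and these bounds follow from Proposition~\ref{prop:bias} and Lemma~\ref{lem:fourth}. A model checked through those criteria still requires A4--A5 at that step.
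\end{remark}

\section{Example: Independent Two-State Agents}
\label{sec:example}

This section is not part of the proofs. It shows where A4--A5 matter. Let $n=2$, and let each agent independently replace its state by a fair coin toss at rate one. Take $\mathcal D=[0,1]^M$, $\chi=\varphi=1$, $\Psi(x)=x$ and $Q\equiv I/2$. Then A1 and A2 hold, and $E_Q=0$. Sharing the clocks and coins gives A7 for the Hamming distance, with $\kappa=1$. Any smooth $f$ equal to $1/2$ at $v=0$ and to $-1/2$ at $v=1$ extends the drift of an agent in state $v$. We consider two extensions.

First, let $f$ depend only on $v$, agree with $1/2-v$ near $0$, $1/2$ and $1$, and have a further zero in $(0,1)$. Take $w_m^*=1/2$. Then $J=-I$, $H=0$ and $R_F=T_F=0$, so Theorem~\ref{thm:refine} applies. Condition A4 fails because there is a second equilibrium. The hypotheses of Theorem~\ref{thm:refine} are therefore strictly weaker than A1--A9.

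Second, let $\Theta=[0,1/4]$ and $\theta_m=\theta=M^{-1/2}$ with $M\ge16$, and take
\[
f(v,z;\theta)=\frac12-v+\frac{v(1-v)}{1/4-\theta^2}\Big(\frac45\Big(z-\frac12+\theta\Big)-\theta\Big),
\qquad w_m^*=\frac12-\theta .
\]
Condition A3 holds. With $P=\mathbf1\mathbf1^\top/M$ and $\eta=8/(M-4)$, direct computation gives
\[
J=-(1+\eta)I+\tfrac45P,\qquad\Sigma=\tfrac14I+P,\qquad J\Sigma=-\tfrac14I-\eta\Sigma .
\]
Thus A6 holds with $C_s=1$ and $\gamma_s=1/5$. Equation \eqref{eq:second} gives $E_R=2\eta\Sigma$, so A8 holds as well. However, $\operatorname{Var}(Y_\varphi)=1/4$, whereas $\Gamma_\varphi=1/(4/5+4\eta)\to5/4$. Hence \eqref{eq:cov} does not follow from A1--A3 and A6--A8 alone. It needs a bound on the bias, which either A4--A5 or A9 supplies.

\section{Conclusion}

The second-order refinement follows from the stationarity identity applied to three test functions: the state, its outer product about the equilibrium, and the fourth power of an extremal Lipschitz function. The first two determine the covariance and the $1/M$ correction, and the third controls the Taylor remainder. The nonlinear mean-field flow is used only to center the covariance when A9 is not assumed.

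\end{document}
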